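\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ts}{\mathsf T}
\newcommand{\KL}{\mathrm D_{\mathrm{KL}}}
\newcommand{\I}{\mathcal I}
\newcommand{\En}{\mathcal E}
\newcommand{\dv}{\operatorname{div}_\pi}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\hL}{\widehat L}
\newcommand{\hP}{\widehat P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Hypoelliptic entropy dissipation without structure conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convergence to equilibrium for degenerate, non-reversible stochastic differential equations. We derive an information Bochner formula for every diffusion matrix and every weight. It removes the structure condition from the theorem of Feng and Li on the weighted relative Fisher information. If the resulting Hessian matrix is positive only in the degenerate directions and only outside a compact set, exponential decay of the Fisher information is equivalent to a log-Sobolev inequality. For the Kullback--Leibler divergence no Hessian condition is needed: exponential decay is equivalent to an expansion property of small sets. We treat two examples: underdamped Langevin dynamics with a variable friction matrix, and strongly anharmonic oscillator chains of any length between heat baths at any two temperatures.
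\end{abstract}
\maketitle

\section{Introduction}
Let $X_t\in\R^d$ solve the It\^o equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sqrt2\,a(X_t)\,dB_t,
\end{equation}
where $B_t$ is a Brownian motion in $\R^n$ and the $d\times n$ matrix $a$ may be degenerate. Write $p_t$ for the density of $X_t$ and $\pi$ for the invariant density. When does the Fisher information, or the Kullback--Leibler (KL) divergence, of $p_t$ relative to $\pi$ decay exponentially, with a bound proportional to its initial value? The question arises in sampling, where $\pi$ is prescribed, and in non-equilibrium statistical mechanics, where it is unknown.

For elliptic reversible equations the classical tool is the Bakry--\'Emery calculus \cite{BE}. For degenerate ones, the Fisher information is weighted so that it sees all directions. The known versions of this method need commutator bounds \cite{V}, constant coefficients \cite{AE}, or a commutation identity between the weight and the diffusion \cite{BG,B}. Feng and Li \cite{FL} use the weight $aa^\ts+zz^\ts$ and replace that identity by a \emph{structure condition}: the derivatives of the columns of $a$ along the columns of $z$ must lie in the range of $a$. Under this condition they prove exponential decay when a modified Hessian matrix is uniformly positive on the whole space. A time-dependent version is in \cite{FZL}.

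Another route to KL decay goes through hypercontractivity \cite{W,HKMR,S}; it has been carried out for kinetic equations under dissipativity assumptions. For underdamped Langevin dynamics, optimal transport gives explicit rates for convex and semiconvex potentials \cite{Lu1,LL}. For oscillator chains out of equilibrium, convergence in weighted total variation is known for large classes of potentials \cite{CEHR}. The KL results we know of \cite{Me,Lu2} require a small anharmonic perturbation with bounded Hessian.

This paper has two main results. Theorem~\ref{thm1} removes the structure condition of \cite{FL}, with no loss in the rate. It also shows that, given a log-Sobolev inequality, the Hessian matrix may be negative in the directions of the noise and on any compact set, and that the log-Sobolev inequality is necessary. Theorem~\ref{thm2} characterizes exponential KL decay for all hypoelliptic equations \eqref{sde} with a positive invariant density. It involves no curvature and no formula for $\pi$. We use it to prove KL decay for pinned Fermi--Pasta--Ulam--Tsingou chains with no smallness assumption. The constants in Theorem~\ref{thm2}, and those in Theorem~\ref{thm1} when the exceptional compact set is present, are not explicit. We therefore do not recover the sharp rates of \cite{Lu1,Lu2} in the regimes treated there.

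Section~\ref{s2} states the results. Sections~\ref{s3} and~\ref{s4} apply them to Langevin dynamics and to oscillator chains. Section~\ref{s5} proves the theorems, and the Appendix verifies the examples.

\section{Main result}\label{s2}
\subsection{Settings}
Put $D=aa^\ts$. Let $a_1,\dots,a_n$ be the columns of $a$, and $A_i=a_i\cdot\nabla$. The generator is $L=D:\nabla^2+b\cdot\nabla=\sum_{i=1}^nA_i^2+A_0$, and $P_t$ is the transition semigroup.

\begin{assumption}\label{A1}
The coefficients are smooth and \eqref{sde} does not explode. The fields $A_1,\dots,A_n$, together with the brackets of length at least two of $A_0,\dots,A_n$, span $\R^d$ at every point. There is an invariant probability measure with a smooth positive density $\pi$.
\end{assumption}

We write $\pi$ for the measure as well, and $\|\cdot\|_q$ for the norm of $L^q(\pi)$. Set $\dv F=\pi^{-1}\nabla\cdot(\pi F)$ and $\phi_i=\dv a_i$. As in \cite{FL}, let
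\[
\gamma=D\nabla\log\pi+\nabla\cdot D-b,
\]
so that $\dv\gamma=0$ and $Lu=\dv(D\nabla u)-\gamma\cdot\nabla u$. The ratio $h_t=p_t/\pi$ equals $\hP_th_0$, where $\hP_t$ is the adjoint of $P_t$ with respect to $\pi$. It solves
\[
\partial_th=\hL h,\qquad \hL=L+2\gamma\cdot\nabla=\sum_i(A_i^2+\phi_iA_i)+\gamma\cdot\nabla .
\]

A \emph{weight} is a smooth positive definite matrix function $M$ with $D\preceq CM$ for some constant $C$. We write $M(\xi,\eta)=\la M\xi,\eta\ra$, and $\nabla M(\xi,\xi)$ for the vector with entries $\partial_kM(\xi,\xi)$. For $p=h\pi$ define
\[
\KL(p\|\pi)=\int h\log h\,d\pi,\qquad
\I_M(p\|\pi)=\int M(\nabla\log h,\nabla\log h)\,p\,dx .
\]
The second integral means $4\int M(\nabla\sqrt h,\nabla\sqrt h)\,d\pi$, and is $+\infty$ if $\sqrt h\notin H^1_{\rm loc}$. The log-Sobolev inequality with constant $\rho>0$ is
\begin{equation}\label{lsi}
2\rho\,\KL(p\|\pi)\le\I_M(p\|\pi)\qquad\text{for all densities }p .
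\end{equation}

\subsection{Fluxes and the Hessian matrix}
The time derivative of $\I_M$ contains a term that is cubic in $\nabla\log h$. It can be integrated by parts in many ways, and a flux records the choice.

\begin{definition}
A \emph{flux} for $M$ is a smooth map $S(x,\xi)\in\R^d$, whose entries are quadratic forms in $\xi$, such that
\begin{equation}\label{flux}
\la\xi,S(x,\xi)\ra=\la D\xi,\nabla M(\xi,\xi)\ra-\la M\xi,\nabla D(\xi,\xi)\ra .
\end{equation}
Given a flux, put
\[
\Gamma_2^{M,S}(f)=\tfrac12\hL\big[M(\nabla f,\nabla f)\big]-M(\nabla f,\nabla\hL f)-\dv\big[S(\cdot,\nabla f)\big].
\]
The \emph{Hessian matrix} is defined by
\[
\mathfrak R_{M,S}(x)(\xi,\xi)=\inf\big\{\Gamma_2^{M,S}(f)(x):\ \nabla f(x)=\xi\big\}.
\]
\end{definition}

Third derivatives of $f$ cancel in $\Gamma_2^{M,S}$, so this is the infimum of a quadratic polynomial in $\nabla^2f(x)$. It may be $-\infty$. The first observation of this paper is that there is always a flux for which it is finite. For a vector field $F$, define the Lie derivative
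\[
(\Lie_FM)(\xi,\xi)=\la F,\nabla M(\xi,\xi)\ra-2M\big(\xi,\nabla(F\cdot\xi)\big),
\]
with $\xi$ held constant.

\begin{proposition}[Information Bochner formula]\label{boch}
Let $M$ be any weight, $M_i=\Lie_{a_i}M$ and $M_{ii}=\Lie_{a_i}M_i$. Then $S^0(x,\xi)=\sum_iM_i(\xi,\xi)\,a_i$ is a flux, and
\[
\Gamma_2^{M,S^0}(f)=\sum_iM(\nabla A_if,\nabla A_if)+\mathfrak R^0_M(\nabla f,\nabla f),
\]
where
\[
\mathfrak R^0_M(\xi,\xi)=\frac12\Big[\Lie_\gamma M-\sum_i(M_{ii}+\phi_iM_i)\Big](\xi,\xi)-\sum_i\la a_i,\xi\ra\,M(\nabla\phi_i,\xi).
\]
In particular $\mathfrak R_{M,S^0}\succeq\mathfrak R_M^0$.
\end{proposition}

\begin{assumption}[Hessian matrix condition]\label{A2}
There are constants $\kappa>0$, $\Lambda\ge0$ and a continuous, compactly supported function $\omega\ge0$ such that
\[
\mathfrak R_{M,S}\succeq(\kappa-\omega)M-\Lambda\,aa^\ts\qquad\text{on }\R^d .
\]
\end{assumption}

By Proposition~\ref{boch}, this holds with $S=S^0$ as soon as $\mathfrak R^0_M\succeq\kappa M-\Lambda aa^\ts$ outside a compact set.

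The integrations by parts in \cite{FL} take for granted that there are no boundary terms at infinity. We make this hypothesis explicit and give a sufficient condition for it. Call $h_0$ \emph{regular} if it is smooth, positive and constant outside a compact set, with $\int h_0\,d\pi=1$.

\begin{assumption}[No boundary terms]\label{A3}
There are $\chi_j\in C_c^\infty$ with $0\le\chi_j\uparrow1$ such that $\int\big(|L\chi_j|+M(\nabla\chi_j,\nabla\chi_j)\big)d\pi\to0$ and, for all regular $h_0$ and all $t$,
\[
\int_0^t\!\!\int\Big(|L\chi_j|\,M(\nabla h_s,\nabla h_s)+|S(\cdot,\nabla h_s)\cdot\nabla\chi_j|\Big)d\pi\,ds\to0 .
\]
\end{assumption}

\begin{lemma}\label{growth}
Under Assumption~\ref{A1}, Assumption~\ref{A3} holds if $a$ is Lipschitz, $|\nabla(b+2\gamma)|\le C(1+|x|)$, $\int e^{c|x|}d\pi<\infty$ for all $c$, and $b$, $M$ and the coefficients of $S$ grow at most polynomially.
\end{lemma}

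\subsection{Entropy dissipation}
\begin{theorem}[Weighted Fisher information dissipation]\label{thm1}
Let Assumptions~\ref{A1}--\ref{A3} hold for a weight $M$ and a flux $S$.
\begin{itemize}
\item[(i)] If $\Lambda=0$ and $\omega=0$, then $\I_M(p_t\|\pi)\le e^{-2\kappa t}\I_M(p_0\|\pi)$.
\item[(ii)] If $\omega=0$ and \eqref{lsi} holds, then
\[
\I_M(p_t\|\pi)\le\Big(1+\frac\Lambda\rho\Big)\exp\Big(-\frac{2\kappa\rho}{\rho+\Lambda}\,t\Big)\I_M(p_0\|\pi).
\]
\item[(iii)] In general, there are $C,\lambda>0$ with
\begin{equation}\label{fd}
\I_M(p_t\|\pi)\le Ce^{-\lambda t}\I_M(p_0\|\pi)\qquad\text{for all $p_0$ and $t$}
\end{equation}
if and only if \eqref{lsi} holds for some $\rho>0$.
\end{itemize}
\end{theorem}

When \eqref{fd} holds, \eqref{lsi} and Pinsker's inequality give
\[
\tfrac12\Big(\int|p_t-\pi|\,dx\Big)^2\le\KL(p_t\|\pi)\le\frac{C}{2\rho}e^{-\lambda t}\I_M(p_0\|\pi).
\]

\begin{remark}[Comparison with \cite{FL}]
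Take $M=D+zz^\ts$ and
\[
S_\beta=D\,\nabla M(\xi,\xi)-M\,\nabla D(\xi,\xi)+\beta\big(D(\xi,\xi)\gamma-\la\gamma,\xi\ra D\xi\big).
\]
This is a flux. In the notation of \cite{FL},
\[
\Gamma_2^{M,S_\beta}=\widetilde\Gamma_2+\widetilde\Gamma_2^{z,\pi}+\beta\Gamma_{\I_a}+(1-\beta)\mathfrak R_{\gamma_a}+\mathfrak R_{\gamma_z},
\]
which is the integrand in the proof of their Bochner formula. Their structure condition serves to write it as a sum of squares plus their Hessian matrix $\mathfrak R$. Hence $\mathfrak R_{M,S_\beta}\succeq\mathfrak R$, and their theorem is the case $S=S_\beta$ of part (i).

The device in (ii), adding a multiple of the entropy to absorb $\Lambda aa^\ts$, is due to Villani \cite{V}; see also \cite{B,Mo}. Differentiating a Fisher information along vector fields is also central in \cite{GS}.
\end{remark}

The second theorem needs neither Assumption~\ref{A2} nor Assumption~\ref{A3}. Below, $\mathbb P_\pi$ is the law of the stationary process.

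\begin{theorem}[Characterization of KL decay]\label{thm2}
Under Assumption~\ref{A1}, the following are equivalent.
\begin{itemize}
\item[(a)] There are $C,\lambda>0$ such that $\KL(p_t\|\pi)\le Ce^{-\lambda t}\KL(p_0\|\pi)$ for all $p_0$ and $t$.
\item[(b)] There are $t>0$, $\alpha\in(0,1)$ and $C$ such that $\KL(p_t\|\pi)\le\alpha\,\KL(p_0\|\pi)+C$ for all $p_0$.
\item[(c)] There are $t>0$ and $\delta\in(0,1)$ such that
\[
\mathbb P_\pi(X_t\notin F\mid X_0\in E)\ge\delta
\]
for all Borel sets $E,F$ with $0<\pi(E)\le\delta$ and $\pi(F)\le\pi(E)^{1-\delta}$.
\end{itemize}
If Assumptions~\ref{A2} and~\ref{A3} also hold, these conditions imply \eqref{lsi} and \eqref{fd}.
\end{theorem}

\begin{corollary}[Lyapunov criterion]\label{cor}
Let Assumption~\ref{A1} hold. Suppose there are a function $W\ge1$ and positive constants $t_0,\vartheta,c,C$ and $\alpha<1$ such that
\begin{itemize}
\item[(L1)] $P_{t_0}W\le\alpha W+C$;
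\item[(L2)] $\int e^{\vartheta W}d\pi<\infty$;
\item[(L3)] $P_1(x,F)\le1-c+e^{CW(x)}\pi(F)$ for all $x$ and all Borel sets $F$.
\end{itemize}
Then {\rm(a)} holds.
\end{corollary}

\begin{remark}
The implication (b)$\Rightarrow$(a) is an entropic counterpart of the passage from hyperboundedness to a spectral gap or to hypercontractivity \cite{Mi,W,HKMR}. Our proof does not use hypercontractivity. It applies to every Markov semigroup satisfying the conclusion of Lemma~\ref{mix}. Some of these satisfy (a) and are never hyperbounded, for example resampling from $\pi$ at Poisson times. Note that (L3) asks for a density bound on only a fixed fraction of the transition kernel.
\end{remark}

\subsection{Example of Hessian matrices}
Let $d=2$, with coordinates $(x,v)$. Let $\pi$ be the standard Gaussian, and take
\[
\gamma=\begin{pmatrix}-v\\x\end{pmatrix},\qquad a=\begin{pmatrix}\epsilon\sigma(x,v)\\1\end{pmatrix},\qquad M=\begin{pmatrix}2&1\\1&2\end{pmatrix},
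\]
where $\sigma\in C_c^\infty$ equals $x$ near the origin. These data determine $b$.

For $\epsilon\ne0$, no $z$ satisfies the structure condition. Indeed, at the origin $(z\cdot\nabla)a=(\epsilon z_1,0)^\ts$ must be parallel to $a=(0,1)^\ts$. This forces $z_1=0$, and then $aa^\ts+zz^\ts$ is singular.

For $\epsilon=0$, Proposition~\ref{boch} gives $\mathfrak R^0_M(\xi,\xi)=\xi_x^2+\xi_x\xi_v+\xi_v^2=\frac12M(\xi,\xi)$. Thus Theorem~\ref{thm1}(i) applies for small $\epsilon$, with $\kappa=\frac12-O(|\epsilon|)$. Part (iii) gives \eqref{fd} for every $\epsilon$ for which the bracket condition holds.

\section{Example I: underdamped Langevin dynamics}\label{s3}
For $x,v\in\R^m$, consider
\begin{equation}\label{lang}
dx_t=v_t\,dt,\qquad dv_t=-\big(r(x_t)v_t+\nabla U(x_t)\big)dt+\sqrt{2r(x_t)}\,dB_t .
\end{equation}
Here $r$ is a smooth symmetric matrix function, and $\pi\propto e^{-U(x)-|v|^2/2}$. The variable-friction example of \cite{FL} is scalar, and its Hessian condition is checked numerically on a bounded domain. We obtain a result on the whole space.

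\begin{proposition}\label{plang}
Suppose that $r_0\mathrm{Id}\preceq r\preceq r_1\mathrm{Id}$ with $r_0>0$, that $U$ is smooth, and that $\nabla r$ and $\nabla^2U$ are bounded. If $e^{-U}$ satisfies a log-Sobolev inequality, then \eqref{fd} holds for \eqref{lang} with $M=\mathrm{Id}$.
\end{proposition}

\section{Example II: oscillator chains with nearest-neighbor couplings}\label{s4}
Let $N\ge1$, $q,v\in\R^{N+1}$ and
\[
H(q,v)=\sum_{i=0}^N\Big(\frac{v_i^2}2+V_1(q_i)\Big)+\sum_{i=1}^NV_2(q_i-q_{i-1}).
\]
The two end oscillators are coupled to heat baths with frictions $\nu_0,\nu_N>0$ and temperatures $T_0,T_N>0$:
\begin{equation}\label{chain}
dq_i=v_i\,dt,\qquad dv_i=-\partial_{q_i}H\,dt+\one_{\{i\in\{0,N\}\}}\big(-\nu_iv_i\,dt+\sqrt{2\nu_iT_i}\,dB^i_t\big).
\end{equation}
Feng and Li consider $N=2$ with equal temperatures and momenta on a torus, and leave unbounded momenta open. For $T_0\neq T_N$ the invariant density is in general not explicit.

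\begin{theorem}\label{thm3}
Let $V_1,V_2$ be nonnegative polynomials with $2\le\deg V_1\le\deg V_2$ and $\inf V_2''>0$. For all $N$, $\nu_0,\nu_N$ and $T_0,T_N$, there are $C,\lambda>0$ such that the steady state $\pi$ of \eqref{chain} satisfies
\[
\KL(p_t\|\pi)\le Ce^{-\lambda t}\KL(p_0\|\pi)\qquad\text{for all $p_0$ and $t$.}
\]
\end{theorem}

This covers $V_2(q)=q^2/2+gq^4$ for every $g>0$, with harmonic, quartic or double-well pinning. The constants depend on $N$, and we make no claim about this dependence.

\section{Proof}\label{s5}
\subsection{Outline}
We abbreviate
\[
\En(t)=\KL(p_t\|\pi),\qquad \I(t)=\I_M(p_t\|\pi),
\]
and define $\I_D(t)$ and $\I_{\omega M}(t)$ in the same way. By Jensen's inequality, $\En$ is nonincreasing. The proof has three steps.
\begin{itemize}
\item[Step 1:] We compute the dissipation of $\I$ for an arbitrary flux.
\item[Step 2:] We bound the Fisher information on a compact set by a decrease of $\En$, and deduce Theorem~\ref{thm1}.
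\item[Step 3:] We pass from expansion of sets to contraction of $\En$ by decomposing a density into its level sets. This gives Theorem~\ref{thm2}.
\end{itemize}

We use two standard consequences of the bracket condition \cite{H,IK}. First, the transition density $p_t(x,y)$ is smooth in $(t,x,y)$ for $t>0$. Second, $\partial_t-L$ and $\partial_t-\hL$ are hypoelliptic. By the closed graph theorem, a solution $u$ of either equation in a bounded space-time open set $Q$ then satisfies
\begin{equation}\label{int}
\|u\|_{C^k(Q')}\le C_{k,Q,Q'}\|u\|_{L^1(Q)},\qquad Q'\Subset Q .
\end{equation}

\begin{lemma}\label{mix}
Under Assumption~\ref{A1}, $\varepsilon(t):=\sup_{|g|\le1}\|\hP_tg-\pi(g)\|_1\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
By duality we may replace $\hP_t$ by $P_t$, and $\varepsilon$ is nonincreasing. Let $|g_k|\le1$ and $u_k(t,\cdot)=P_tg_k$. It\^o's isometry for the bounded martingale $u_k(t-s,X_s)$ under $\mathbb P_\pi$ gives $2\int_0^\infty\|a^\ts\nabla u_k\|_2^2\,dt\le1$. So the integral over some interval $(s_k,s_k+1)\subset(0,k)$ is at most $1/k$.

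By \eqref{int}, a subsequence of $u_k(s_k+\cdot,\cdot)$ converges locally smoothly on $(0,1)\times\R^d$ to a solution $u$ with $A_iu=0$ for $i\ge1$. Then $(\partial_t-A_0)u=0$, so all the brackets annihilate $u$, and $\nabla u=0$. Along this subsequence,
\[
\|P_kg_k-\pi(g_k)\|_1\le\|P_{s_k+1/2}\,g_k-\pi(g_k)\|_1\to0 .
\]
Choosing $g_k$ almost optimal for $\varepsilon(k)$ proves the claim.
\end{proof}

\subsection{Information Gamma calculus}
\begin{proof}[Proof of Proposition~\ref{boch}]
Since $\nabla D(\xi,\xi)=2\sum_i\la a_i,\xi\ra\nabla(a_i\cdot\xi)$, the field $S^0$ satisfies \eqref{flux}. For any vector field $F$ and any symmetric matrix function $M$,
\begin{align*}
F\cdot\nabla[M(\nabla f,\nabla g)]={}&(\Lie_FM)(\nabla f,\nabla g)\\&+M(\nabla(F\cdot\nabla f),\nabla g)+M(\nabla f,\nabla(F\cdot\nabla g)).
\end{align*}
Put $\xi=\nabla f$, $\eta_i=\nabla A_if$ and $w=M(\xi,\xi)$. This rule gives
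\begin{align*}
\tfrac12A_i^2w-M(\xi,\nabla A_i^2f)&=\tfrac12M_{ii}(\xi,\xi)+2M_i(\xi,\eta_i)+M(\eta_i,\eta_i),\\
\tfrac12\phi_iA_iw-M(\xi,\nabla(\phi_iA_if))&=\tfrac12\phi_iM_i(\xi,\xi)-\la a_i,\xi\ra M(\nabla\phi_i,\xi),\\
\tfrac12\gamma\cdot\nabla w-M(\xi,\nabla(\gamma\cdot\nabla f))&=\tfrac12(\Lie_\gamma M)(\xi,\xi),\\
\dv[M_i(\xi,\xi)a_i]&=\phi_iM_i(\xi,\xi)+M_{ii}(\xi,\xi)+2M_i(\xi,\eta_i).
\end{align*}
Add the first three lines and subtract the fourth, summing over $i$. The terms $M_i(\xi,\eta_i)$ cancel, and the formula follows.
\end{proof}

\subsection{Proof of Step 1}
\begin{proposition}\label{diss}
Under Assumptions~\ref{A1}--\ref{A3}, for regular $h_0$ and $0\le s\le t$,
\begin{gather}
\En(s)-\En(t)=\int_s^t\I_D\,dr,\qquad \I(t)\le e^{Ct}\I(0),\label{d1}\\
\I(t)-\I(s)\le2\int_s^t\big(-\kappa\I+\Lambda\I_D+\I_{\omega M}\big)dr .\label{d2}
\end{gather}
\end{proposition}

\begin{proof}
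We have $0<\inf h_0\le h_t\le\sup h_0$. Moreover $h$ is smooth up to $t=0$. To see this, take a smooth $\tilde h$ with $\partial_t^k\tilde h(0)=\hL^kh_0$ for all $k$. Then $(\partial_t-\hL)[(h-\tilde h)\one_{t>0}]$ is smooth, and hypoellipticity applies.

Integrate $(\partial_t-\hL)(h\log h)=-D(\nabla h,\nabla h)/h$ against $\chi_j\pi$ and let $j\to\infty$. This gives the identity in \eqref{d1}.

Let $f=\log h$ and $w=M(\nabla f,\nabla f)$. Since $\partial_tf=\hL f+D(\nabla f,\nabla f)$,
\begin{align*}
(\partial_t-\hL)(hw)={}&-2h\big[\tfrac12\hL w-M(\nabla f,\nabla\hL f)\big]\\
&-2h\big[D(\nabla f,\nabla w)-M\big(\nabla f,\nabla[D(\nabla f,\nabla f)]\big)\big].
\end{align*}
In the last bracket the second derivatives of $f$ cancel. By \eqref{flux}, what remains is $\la\nabla f,S\ra$, where $S=S(\cdot,\nabla f)$. Since $h\la\nabla f,S\ra=\dv(hS)-h\dv S$, we obtain
\[
(\partial_t-\hL)(hw)=-2h\,\Gamma_2^{M,S}(f)-2\dv(hS).
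\]
Integrating against $\chi_j\pi$ yields
\[
\frac d{dt}\int\chi_jw\,p_t\,dx=-2\int\chi_j\Gamma_2^{M,S}(f)\,p_t\,dx+\int\big(wL\chi_j+2S\cdot\nabla\chi_j\big)p_t\,dx .
\]
The last term tends to zero in $L^1_{\rm loc}(dt)$ by Assumption~\ref{A3}. Assumption~\ref{A2} implies $\Gamma_2^{M,S}(f)\ge-Cw$, so Gronwall's lemma gives $\I(t)\le e^{Ct}\I(0)$. All the integrals in \eqref{d2} are therefore finite. Now insert the full lower bound of Assumption~\ref{A2} and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{growth}]
For $g\in C_c^\infty$, duality and the backward equation give $\hP_tg-g=\int_0^t\hP_s\hL g\,ds$. So the time reversal of the stationary process solves the martingale problem for $\hL$. It is therefore the diffusion $Y$ with drift $b+2\gamma$ and diffusion matrix $\sqrt2a$, started from $\pi$. In particular, for almost every $x$ the solution $Y^x$ does not explode, and $h_t(x)=\E h_0(Y^x_t)$.

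Drive $Y^x$ and $Y^y$ by the same noise. By It\^o's formula, for a large constant $C$,
\[
|Y_t^x-Y_t^y|^2\exp\Big(-C\int_0^t(2+|Y^x_s|+|Y^y_s|)\,ds\Big)
\]
is a supermartingale. Fix $t_0$ and put $G(x)^4=\E\exp\big(2C\int_0^{t_0}(1+|Y^x_s|)ds\big)$. Two applications of the Cauchy--Schwarz inequality give, for $t\le t_0$ and almost all $x,y$,
\[
|h_t(x)-h_t(y)|\le\|\nabla h_0\|_\infty\,|x-y|\,G(x)G(y).
\]
By Jensen's inequality in time and stationarity, $G\in L^q(\pi)$ for all $q<\infty$. Letting $y$ tend to a Lebesgue point $x$ of $G$ shows that $|\nabla h_t|\le\|\nabla h_0\|_\infty G^2$ almost everywhere. Hence $\sup_{t\le t_0}\int(1+|x|)^k|\nabla h_t|^2d\pi<\infty$ for every $k$. Assumption~\ref{A3} follows with $\chi_j=\chi(\cdot/j)$, where $\chi$ is a radial nonincreasing cutoff equal to $1$ near the origin.
\end{proof}

\subsection{Proof of Step 2}
\begin{lemma}\label{loc}
Under Assumption~\ref{A1}, for each compact set $K$ there is $C_K$ such that, for all $h_0$ bounded above and away from zero,
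\[
\sup_K\frac{|\nabla h_1|^2}{h_1}\le C_K\big(\En(0)-\En(2)\big).
\]
\end{lemma}

\begin{proof}
It suffices to work near one point $y_0$. Under $\mathbb P_\pi$ we have $\E[h_s(X_s)\mid X_2]=h_2(X_2)$. Together with $u\log(u/c)-u+c\ge(\sqrt u-\sqrt c)^2$, this gives, for $s<2$,
\[
\iint\Big(\sqrt{h_s(y)}-\sqrt{h_2(x)}\Big)^2p_{2-s}(y,x)\,\pi(y)\,dy\,dx\le\En(0)-\En(2).
\]
Choose $x_0$ with $p_1(y_0,x_0)>0$. Then $p_{2-s}(y,x)\pi(y)$ is bounded below for $(s,y)$ in a small cylinder $Q$ around $(1,y_0)$ and $x$ in a small ball around $x_0$. Integrate in $s$ and choose a suitable $x$ in that ball. We get a constant $c=h_2(x)$ with
\[
e:=\iint_Q(\sqrt h-\sqrt c)^2\,dy\,ds\le C\big(\En(0)-\En(2)\big).
\]
Since $|h-c|\le(\sqrt h-\sqrt c)^2+2\sqrt c\,|\sqrt h-\sqrt c|$, estimate \eqref{int} gives
\[
\|h-c\|_{C^2(Q')}\le C(e+\sqrt{ce})
\]
on a smaller cylinder $Q'$.

If $e\le\epsilon_0c$ with $\epsilon_0$ small, then $h\ge c/2$ and $|\nabla h|^2\le Cce$ on $Q'$. Otherwise $\|h\|_{C^2(Q')}\le Ce$. In that case Taylor's formula and $h\ge0$ give $|\nabla h|^2\le Ch\|h\|_{C^2(Q')}$ on a still smaller cylinder. In both cases $|\nabla h_1|^2/h_1\le Ce$ near $y_0$.
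\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Every $h_0$ with $\I(0)<\infty$ is an $L^1(\pi)$ limit of regular data whose Fisher informations converge to $\I(0)$. To construct them, truncate $u=\sqrt{h_0}$ above and below, replace it by $\chi_ju+1-\chi_j$, mollify, square and normalize. Both $\I_M$ and $\KL$ are lower semicontinuous in $L^1$. So it is enough to prove each estimate for regular data.

Put $\Phi=\I+2\Lambda\En$. By Proposition~\ref{diss},
\begin{equation}\label{phi}
\Phi(t)-\Phi(s)\le2\int_s^t(-\kappa\I+\I_{\omega M})\,dr .
\end{equation}
In case (i), $\Phi=\I$. In case (ii), $\I\le\Phi\le(1+\Lambda/\rho)\I$. Gronwall's lemma proves both.

For (iii), assume \eqref{lsi}. Lemma~\ref{loc}, shifted in time, gives $\I_{\omega M}(t)\le C(\En(t-1)-\En(t+1))$ for $t\ge1$. Hence $\int_1^\infty\I_{\omega M}\,dt\le2C\En(0)$. Apply \eqref{phi} with $s=1$, and use \eqref{d1} on $[0,1]$ together with \eqref{lsi}. We find
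\[
\sup_{t\ge0}\I(t)+\int_0^\infty\I(t)\,dt\le C_1\I(0).
\]
By approximation this holds for all initial data, so we may restart it at any time. Thus
\[
t\,\I(t)\le C_1\int_0^t\I(s)\,ds\le C_1^2\,\I(0).
\]
So $\I$ is halved in time $2C_1^2$, and \eqref{fd} follows.

Conversely, assume \eqref{fd}. For regular data $\En(t)\to0$ by Lemma~\ref{mix}. Hence $\En(0)=\int_0^\infty\I_D\,dt\le C\I(0)$, which is \eqref{lsi}.
\end{proof}

\subsection{Proof of Step 3}
For $\delta\in(0,1)$, consider the property
\begin{equation}\tag{$\mathrm E_\delta$}
\int\big(\hP_t\one_E-\pi(E)^\delta\big)_+d\pi\le(1-\delta)\pi(E)\qquad\text{for all Borel sets }E .
\end{equation}
The left side is nonincreasing in $t$, by Jensen's inequality.

\begin{lemma}\label{exp}
Condition {\rm(c)} implies $(\mathrm E_\delta)$ for some $\delta$ and all large $t$. Condition {\rm(b)} implies {\rm(c)}, and it implies $(\mathrm E_\delta)$ for every $\delta$ and all large $t$.
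\end{lemma}

\begin{proof}
Write $m=\pi(E)$. Suppose that for some $t$, $\delta$ and $m_0>0$,
\begin{equation}\label{dag}
\int_F\hP_t\one_E\,d\pi\le(1-\delta)m\qquad\text{whenever }m\le m_0,\ \pi(F)\le m^{1-\delta}.
\end{equation}
Condition (c) is \eqref{dag} with $m_0=\delta$. Conversely, \eqref{dag} gives (c) with $\min(\delta,m_0)$ in place of $\delta$.

The set $F=\{\hP_t\one_E>m^\delta\}$ has measure at most $m^{1-\delta}$. So \eqref{dag} gives the inequality in $(\mathrm E_\delta)$ for $m\le m_0$. For $m>m_0$, its left side is at most $\varepsilon(t)$, which is below $(1-\delta)m_0$ for large $t$. Thus \eqref{dag} implies $(\mathrm E_\delta)$ for large $t$.

Now assume (b) and fix any $\delta$. After iterating (b), we may suppose $\alpha\le(1-\delta)^2/2$. Start from $h_0=\one_E/m$, whose KL divergence is $\log(1/m)$. The entropy inequality $\log(1/\pi(F))\int_Fp_t\le\En(t)+\log2$ gives
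\[
\frac1m\int_F\hP_t\one_E\,d\pi\le\frac{\alpha\log(1/m)+C+\log2}{(1-\delta)\log(1/m)} .
\]
This is at most $1-\delta$ for small $m$, which proves \eqref{dag}.
\end{proof}

\begin{lemma}\label{layer}
Suppose $(\mathrm E_\delta)$ holds at time $t$, and let $g\ge0$. If $\pi(g)\le1$, then
\begin{equation}\label{llog}
\int\hP_tg\,\log_+\hP_tg\,d\pi\le(1-\delta^2)\int g\log_+g\,d\pi+C_\delta\,\pi(g).
\end{equation}
If $\delta\ge3/4$, then, with no restriction on $\pi(g)$,
\begin{equation}\label{l2}
\|\hP_tg\|_2\le\sqrt{1-\delta}\,\|g\|_2+9\|g\|_{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$ put
\[
m(r)=\pi(g>r),\qquad u_r=\hP_t\one_{\{g>r\}},\qquad \rho_r=(u_r-m(r)^\delta)_+ .
\]
Then $\hP_tg=\int_0^\infty u_r\,dr$, $0\le\rho_r\le u_r\le1$ and $\|\rho_r\|_1\le(1-\delta)m(r)$.

Suppose $\pi(g)\le1$, so that $m(r)\le1/r$. For $s>0$ set
\[
r_0=s/2,\qquad r_1=\big((1-\delta)s/2\big)^{1/(1-\delta)}.
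\]
Choose $s_0=s_0(\delta)\ge1$ such that $r_1\ge r_0$ for $s\ge s_0$. Since $\int_0^{r_1}m^\delta dr\le s/2$, we have for such $s$
\[
\hP_tg\le s+\int_{r_0}^{r_1}\rho_r\,dr+\int_{r_1}^\infty u_r\,dr .
\]
Using $\int_r^\infty m=\int(g-r)_+d\pi$, we deduce
\[
\int(\hP_tg-s)_+d\pi\le(1-\delta)\int(g-r_0)_+d\pi+\delta\int(g-r_1)_+d\pi .
\]
Integrate against $ds/s$ over $[s_0,\infty)$. The right side is at most
\[
(1-\delta)\int g\log_+(2g)\,d\pi+\delta\int g\log_+\frac{2g^{1-\delta}}{1-\delta}\,d\pi .
\]
For the left side, use $u\log_+u\le\int_{s_0}^\infty(u-s)_+\frac{ds}s+(1+\log s_0)u$. Since $(1-\delta)+\delta(1-\delta)=1-\delta^2$, this proves \eqref{llog}.

For \eqref{l2}, write $\hP_tg\le\int_0^\infty m^{3/4}dr+\int_0^\infty\rho_r\,dr$. Because $m(r)\le\min\{1,(\|g\|_{3/2}/r)^{3/2}\}$, the first integral is at most $9\|g\|_{3/2}$. Because $\rho_r\le1$,
\[
\Big\|\int_0^\infty\rho_r\,dr\Big\|_2^2\le2\int_0^\infty r\|\rho_r\|_1\,dr\le(1-\delta)\|g\|_2^2 .\qedhere
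\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Clearly (a) implies (b), and (b) implies (c) by Lemma~\ref{exp}. If (c) holds, then Lemma~\ref{exp} and \eqref{llog} with $g=h_0$ give (b) with $\alpha=1-\delta^2$. It remains to deduce (a) from (b). By Lemma~\ref{exp}, we may use Lemma~\ref{layer} for every $\delta$ and all large $t$.

\emph{Decay in $L^2$.} Let $\pi(g)=0$ and $\|g\|_2=1$. Truncating $g$ at a level $\Theta$ gives $\|\hP_sg\|_1\le\Theta\varepsilon(s)+2/\Theta$, and hence $\|\hP_sg\|_1\le3\sqrt{\varepsilon(s)}$. By interpolation, $\|\hP_sg\|_{3/2}\le(3\sqrt{\varepsilon(s)})^{1/3}$. Apply \eqref{l2} to $|\hP_sg|$, let $s\to\infty$, and then let $\delta\to1$. We obtain
\[
\eta(t):=\sup_{\|g\|_2\le1}\|\hP_tg-\pi(g)\|_2\to0 .
\]

\emph{Decay of the KL divergence.} Let $\psi(u)=u\log u-u+1$, so that $\En(t)=\int\psi(h_t)d\pi$. For $u,v\ge0$,
\begin{equation}\label{psi}
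\psi(u+v)\le(u-1)^2+v\log(u+v)\le5(u-1)^2+v\log_+v+2v .
\end{equation}
The first inequality uses $\psi(u)\le(u-1)^2$ and $\psi'=\log$. For the second, if $u\le\max(v,2)$ then $\log(u+v)\le\log4+\log_+v$. Otherwise $v\log(u+v)\le u^2\le4(u-1)^2$.

Fix $\Theta\ge e^2$ and split $h_0=h'+g$, with $h'=\min(h_0,\Theta)$ and $g=(h_0-\Theta)_+$. We have $(h'-1)^2\le2\Theta\,\psi(h_0)$, and $\psi(h_0)\ge\frac12h_0\log h_0$ on $\{h_0>\Theta\}$. Thus
\[
\|h'-1\|_2^2\le2\Theta\,\En(0),\qquad\int g\log_+g\,d\pi\le2\En(0),\qquad\pi(g)\le\frac{2\En(0)}{\log\Theta}.
\]
Use \eqref{psi} with $u=\hP_th'$ and $v=\hP_tg$. Since $\pi(h')=1-\pi(g)$, we have $\|u-1\|_2^2\le\eta(t)^2\|h'-1\|_2^2+\pi(g)$. With \eqref{llog} this gives
\[
\En(t)\le\Big[10\,\Theta\,\eta(t)^2+2(1-\delta^2)+\frac{2(C_\delta+7)}{\log\Theta}\Big]\En(0).
\]
Choose $\delta$, then $\Theta$, then $t$, so that each of the three terms is at most $1/4$ and $(\mathrm E_\delta)$ holds. Iteration and the monotonicity of $\En$ prove (a).

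For the last assertion, take $t$ with $\En(t)\le\En(0)/2$ for all data. For regular data, \eqref{d1} gives $\En(0)\le2\int_0^t\I_D\,ds\le C\I(0)$. By approximation \eqref{lsi} holds, and Theorem~\ref{thm1}(iii) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $m=\pi(E)$ and $Z=\int e^{\vartheta W}d\pi$. By Jensen's inequality, $m^{-1}\int_EW\,d\pi\le\vartheta^{-1}\log(Z/m)$. Iterating (L1) gives
\[
\E_\pi[W(X_{kt_0})\mid X_0\in E]\le w:=\alpha^k\vartheta^{-1}\log(Z/m)+C/(1-\alpha).
\]
So $W(X_{kt_0})\le2w$ with conditional probability at least $1/2$. Fix $k$ with $2C\alpha^k/\vartheta\le1/4$, so that $e^{2Cw}\le C'm^{-1/4}$. If $\pi(F)\le m^{1/2}$, then (L3) gives
\[
\mathbb P_\pi(X_{kt_0+1}\notin F\mid X_0\in E)\ge\tfrac12\big(c-C'm^{1/4}\big).
\]
This is at least $c/4$ for small $m$. Hence (c) holds for small $\delta$.
\end{proof}

\section*{Appendix: Proof of examples}
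\begin{proof}[Proof of Proposition~\ref{plang}]
Here $D=\operatorname{diag}(0,r)$ and $\gamma=(-v,\nabla U)$. Take
\[
M=\begin{pmatrix}2\,\mathrm{Id}&\mathrm{Id}\\\mathrm{Id}&2\,\mathrm{Id}\end{pmatrix},\qquad S=-\sum_k(M\xi)_k\,(\partial_kD)\xi .
\]
Since $M$ is constant, $S$ is a flux. As $\mathrm{Id}\preceq M\preceq3\,\mathrm{Id}$, it suffices to prove \eqref{fd} for this weight.

Assumption~\ref{A1} holds because $b$ has linear growth and $r\succeq r_0\mathrm{Id}$. Inequality \eqref{lsi} follows by tensorization, and it gives $\pi$ Gaussian tails. Since $b+2\gamma=(-v,\nabla U-rv)$, Lemma~\ref{growth} applies.

Let $\xi=\nabla f$ and $\mathsf X=\nabla^2f$. We have
\[
\partial_k\hL f-\hL\partial_kf=\dv\big((\partial_kD)\nabla f\big)+\la\nabla\partial_k\log\pi,D\xi\ra+\partial_k\gamma\cdot\xi .
\]
The divergence term cancels against part of $\dv S$, which leaves
\begin{align*}
\Gamma_2^{M,S}(f)={}&\operatorname{tr}(D\mathsf XM\mathsf X)+\sum_k\la(\partial_kD)\xi,\mathsf XMe_k\ra\\
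&+\la(M\xi)_v,r\xi_v\ra-\la M\xi,(\nabla^2U\,\xi_v,-\xi_x)\ra .
\end{align*}
Let $\mathsf X_v$ consist of the last $m$ rows of $\mathsf X$. The first line is at least $r_0|\mathsf X_v|^2-C|\xi_v||\mathsf X_v|\ge-C'|\xi_v|^2$. The second is $|\xi_x|^2+O(|\xi||\xi_v|)$. Hence $\mathfrak R_{M,S}\succeq\frac16M-\Lambda D$ for some $\Lambda$, and Theorem~\ref{thm1}(ii) applies.
\end{proof}

We turn to the chain, and write $x=(q,v)$ and $W=1+H$. Our hypotheses imply Conditions C1--C5 of \cite{CEHR}. Indeed, the chain has baths at both ends, and the potentials are polynomials in one variable, of even degree and with positive leading coefficients, with $\deg V_1\le\deg V_2$. We use the following results of \cite[Theorems 2.13 and 5.1, and Section 4]{CEHR}, valid for $0<\vartheta<1/\max(T_0,T_N)$.
\begin{itemize}
\item[(F1)] The process does not explode, and the bracket condition holds. There is a unique invariant probability measure $\pi$. It has a smooth density, $\int e^{\vartheta H}d\pi<\infty$, and
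\[
\|P_t(x,\cdot)-\pi\|_{\rm TV}\le Ce^{\vartheta H(x)-ct}.
\]
\item[(F2)] There are $t_0,c_1>0$ such that $P_{t_0}e^{\vartheta H}(x)\le e^{(\vartheta-c_1)H(x)}$ whenever $H(x)$ is large enough.
\end{itemize}

The next lemma replaces the missing formula for $\pi$. Its proof uses a time reversal of the kind familiar from fluctuation theorems. Stochastic control is used to estimate steady states in \cite{MW}.

\begin{lemma}\label{low}
There is $C$ such that $\pi\ge e^{-CW}$ everywhere.
\end{lemma}

\begin{proof}
Sums over $i$ run over $\{0,N\}$. Let $\mathcal A=v\cdot\nabla_q-\nabla_qH\cdot\nabla_v$. Let $Y$ start from $y$ and have generator
\[
L'=-\mathcal A+\sum_i\nu_iT_i(\partial_{v_i}^2-v_i\partial_{v_i}).
\]
After the change $v\mapsto-v$, this is the chain \eqref{chain} with frictions $\nu_iT_i$ and both temperatures equal to $1$. So (F1) applies to $Y$, with invariant measure $\pi_0\propto e^{-H}$.

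The stationary Fokker--Planck equation for $\pi$ can be written as
\[
L'\pi=-\sum_i\nu_i\big[(1+T_i)v_i\partial_{v_i}\pi+\pi\big].
\]
Put $u_i=\nu_i(1+T_i)v_i/\sqrt{2\nu_iT_i}$, evaluated along $Y$, and
\[
Z_t=\exp\Big(\int_0^tu\cdot dB-\frac12\int_0^t|u|^2ds+(\nu_0+\nu_N)t\Big).
\]
By It\^o's formula, $Z_t\pi(Y_t)$ is a nonnegative local martingale. Hence $\pi(y)\ge\E[Z_t\pi(Y_t)]$.

Fix a ball $\mathsf B$ on which $\pi\ge c_2>0$, and let $c_3=\pi_0(\mathsf B)>0$. By (F1), $\mathbb P(Y_t\in\mathsf B)\ge c_3/2$ at $t=C_1W(y)$, for a large constant $C_1$. Since $L'H=\sum_i\nu_iT_i(1-v_i^2)$ and $H\ge0$,
\[
\E\int_0^t|u|^2ds\le C\big(H(y)+t\big)\le C'W(y).
\]
It follows that $\E(\log Z_t)_-\le CW(y)$. By Markov's inequality, $\mathbb P(\log Z_t<-C_2W(y))\le c_3/4$ for large $C_2$. Therefore $\pi(y)\ge\frac14c_2c_3e^{-C_2W(y)}$, and $W\ge1$ absorbs the prefactor.
\end{proof}

In the last lemma we condition on all but finitely many Gaussian coordinates of the noise. Lu \cite{Lu2} uses this device for weakly anharmonic chains. We work on a time interval so short that no smallness of the potentials is needed.

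\begin{lemma}\label{spread}
There are $c,C>0$ with the following property. For each $x$ there are $\tau\in(0,1)$ and a measure $Q\le P_\tau(x,\cdot)$ of mass $c$, supported in $\{|y-x|\le1\}$, whose Lebesgue density is at most $C(1+|x|)^C$.
\end{lemma}

\begin{proof}
Order the $d=2N+2$ coordinates as $(v_0,q_0,v_1,q_1,\dots,v_N,q_N)$. Then $\partial_jb_k=0$ for $j<k-1$. For $k\ge2$, the entry $\ell_k:=\partial_{k-1}b_k$ is either $1$ or a value of $V_2''$, so it is bounded below by a positive constant. Put $R=1+|x|$. Below, $\mu$ is a large exponent independent of $x$, and $\tau=c'R^{-2\mu}$ with $c'$ small.

Let $e_1,\dots,e_d$ be an orthonormal basis, in $L^2[0,1]$, of the polynomials of degree less than $d$. For $s\in[0,1]$, decompose
\[
B^0_{\tau s}=\sqrt\tau\Big(B'_s+\sum_j\zeta_j\int_0^se_j\Big),\qquad B^N_{\tau s}=\sqrt\tau B''_s,
\]
where $\zeta$ is a standard Gaussian vector independent of $(B',B'')$. For a large constant $C_0$, the event
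\[
\Omega_0=\{|\zeta|\le1,\ \sup|B'|+\sup|B''|\le C_0\}
\]
has a probability $c>0$ that does not depend on $x$ or $\tau$. Since $b$ is a polynomial, on $\Omega_0$ we have $\sup_{t\le\tau}|X_t-x|\le C\sqrt\tau\le1$. Let $Q(F)=\mathbb P(\Omega_0,\,X_\tau\in F)$.

Fix $(B',B'')$ as in $\Omega_0$, and write $X_\tau=\Psi(\zeta)$. The derivative $J_t$ of $X_t$ with respect to $\zeta$ in a direction $\eta$ solves
\[
\dot J_k=\sum_j\partial_jb_k(X_t)J_j+\one_{\{k=1\}}\,\sigma\tau^{-1/2}\sum_j\eta_je_j(t/\tau),\qquad J(0)=0,
\]
where $\sigma=\sqrt{2\nu_0T_0}$. Rescale by
\[
J_k(\tau s)=\lambda_k\tilde J_k(s),\qquad\lambda_k=\sigma\tau^{k-1/2}\ell_2(x)\cdots\ell_k(x).
\]
The entry $(k,j)$ of the rescaled system is $\tau(\lambda_j/\lambda_k)\,\partial_jb_k(X_{\tau s})$. For $j=k-1$ it equals $\ell_k(X_{\tau s})/\ell_k(x)=1+O(R^\mu\sqrt\tau)$. For $j\ge k$ it is $O(R^\mu\tau)$. Therefore
\[
\tilde J(1)=\big(G+O(R^\mu\sqrt\tau)\big)\eta,\qquad G_{kj}=\int_0^1\frac{(1-s)^{k-1}}{(k-1)!}\,e_j(s)\,ds .
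\]
The matrix $G$ is invertible, because it relates two bases of the same space of polynomials. For small $c'$ the error has norm at most $1/(2\|G^{-1}\|)$, uniformly on the convex set $\{|\zeta|\le1\}$. So $\Psi$ is injective there, and $|\det\nabla\Psi|\ge c''\tau^{d^2/2}$ with $c''>0$. Change variables and average over $(B',B'')$. The density of $Q$ is at most $C\tau^{-d^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Assumption~\ref{A1} and (L2) follow from (F1) and Lemma~\ref{low}. By (F2) and Jensen's inequality, $P_{t_0}H\le(1-c_1/\vartheta)H$ where $H$ is large. Since $LH$ is bounded above, $P_{t_0}H\le H+C$ everywhere. Together these give (L1).

We have $1+|x|\le CW(x)$, and $W(y)\le CW(x)$ for $|y-x|\le1$. So Lemmas~\ref{low} and~\ref{spread} give $Q\le e^{CW(x)}\pi$. As $\pi$ is invariant,
\[
P_1(x,F)\le1-c+\int P_{1-\tau}(y,F)\,Q(dy)\le1-c+e^{CW(x)}\pi(F).
\]
This is (L3), and Corollary~\ref{cor} completes the proof.
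\end{proof}

\end{document}
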